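\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ra}{\longrightarrow}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\gr}{gr}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1}.}
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\bf THE KRICHEVER MAP FOR SURFACES\\ AND THE COUSIN COMPLEX OF A FLAG}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

A sheaf on a projective curve can be encoded by the Laurent expansions, at a
marked point, of its sections regular off that point. This is the Krichever
map, which arose in the study of the KP equation \cite{Kr,SW,M}.
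A.~N.~Parshin extended it to surfaces \cite[Theorem 4]{P}. The marked point
becomes a flag $X\supset C\ni P$, and a sheaf $\cF$ of rank $r$ gives a
subspace $W$ of $k((z_1))((z_2))^r$. His theorem describes the graded pieces
of $W$, computes the cohomology of $\cF$ from $W$, and recovers the geometric
data. The purpose of this paper is to give a short proof of that theorem.

There are two difficulties. The first is the computation of cohomology.
Parshin starts from the theorem that the full adelic complex computes it, and
shrinks this complex in five steps by means of approximation theorems.
D.~V.~Osipov \cite{O}, who treats all dimensions, found a proof without the
full adelic complex. He resolves $\cF$ by sheaves built from iterated
completions and localizations. They are not quasi-coherent, and their study
requires the Artin--Rees lemma, Mittag-Leffler arguments and Cartan's
comparison with \v Cech cohomology. The second difficulty is the equality
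$$
W\cap k[[z_1]]((z_2))^r=\Gamma(X-C,\cF),
$$
which says that certain formal sections are algebraic. In \cite{P} it comes
from the vanishing of $H^1$ for very negative twists, a consequence of Serre
duality, together with an argument involving two auxiliary divisors.

We work with polar parts, for which no completed sheaves are needed. Allowing
poles first along $C$ and then at $P$ gives a three-term resolution of $\cF$.
Its exactness is checked on the curve $C$, one order of pole at a time, and its
complex of sections is the quotient of Parshin's complex by a visibly exact
subcomplex. The same resolution removes the second difficulty. It shows that
the two sides of the equality above differ by a finite-dimensional space, and
the Cohen--Macaulay condition then makes them equal. Duality is not used.

Several ingredients are borrowed. The resolution is Grothendieck's Cousin
complex \cite[ch.~IV]{RD} for the filtration by the flag; the use of such
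complexes for filtrations with affine strata goes back to G.~Kempf \cite{Ke}.
A map from the full adelic complex to the Cousin complex appears in \cite{G}.
Our Lemma 3 is the description of $W$ by the formal neighbourhood of $C$ known
from \cite{O} and from the theory of ribbons \cite{KOZ1}. The Cohen--Macaulay
hull of Lemma 2 is classical, and its role for Parshin's map was found by
Kurke, Osipov and Zheglov \cite{KOZ2}; see also \cite{KZ}. The final
reconstruction is the usual Proj argument, as in \cite{M,P}. What we add is
the short route through Propositions 1 and 2.

Section 1 recalls what is needed about curves. Section 2 contains the two
propositions, and section 3 the theorem. The statement printed in \cite{P}
needs some corrections: a sign, a factor $r$, an index, and the replacement of
$\cF$ by its hull when $\cF$ is not Cohen--Macaulay. Remark 2 shows that they
are forced. We impose no additional hypothesis on the data.

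The field $k$ is arbitrary, and curves and surfaces are integral. A sheaf is
{\em acyclic} if its higher cohomology vanishes. We use the following general
facts about cohomology \cite[III.2.9, III.3.5, Ex.~III.4.1, III.5.2]{H}. On a
noetherian space it commutes with direct limits. A quasi-coherent sheaf on an
affine open subset of a variety is acyclic, and so is its direct image on the
variety. A coherent sheaf on a projective variety has finite-dimensional
cohomology.

\section{Krichever map in dimension 1}

Let $C$ be a projective curve, $P$ a smooth $k$-point and $z$ a formal
parameter at $P$. The curve $C-P$ is affine. Let $\cE$ be a torsion free
coherent sheaf of rank $r$ with a trivialization
$e:\hat\cE_P\cong k[[z]]^r$. Expansion at $P$ embeds the rational sections of
$\cE$ in $k((z))^r$, and the Krichever map is
$$
\Phi_1(C,P,z,\cE,e)=
\bigl(\Gamma(C-P,\cO_C)\subset k((z)),\ \Gamma(C-P,\cE)\subset k((z))^r\bigr).
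$$
For any sheaf $\cG$ on $C$ let $\cG^\circ$ be the sheaf $U\mapsto\cG(U-P)$.

\begin{lemma}
The sheaf $\cE^\circ$ is acyclic, and the sequence
$$
0\ra\cE\ra\cE^\circ\ra k((z))^r/k[[z]]^r\ra0,
$$
whose last term is a skyscraper sheaf at $P$, is exact. Hence the complex
$$
\Gamma(C-P,\cE)\oplus k[[z]]^r\ra k((z))^r
$$
has cohomology $H^\cdot(C,\cE)$.
\end{lemma}
{\sc Proof}. The sheaf $\cE^\circ$ is a direct image from the affine curve
$C-P$. It agrees with $\cE$ off $P$, and its stalk at $P$ is the space of
rational sections. The quotient of this space by $\cE_P$, a free module over a
discrete valuation ring, is unchanged by completion. This proves exactness.
Taking global sections gives the last assertion. \done

We shall also use the Riemann--Roch formula
$\chi(\cE\otimes\cL)=\chi(\cE)+r\deg\cL$ for an invertible sheaf $\cL$ on $C$.

\section{Cousin complex in dimension 2}

\noindent{\sc Definition 1} \cite{P}. The set ${\cal M}_2$ consists of the data
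$m=(X,C,P,(z_1,z_2),\cF,e_P)$, where
$$
\begin{array}{ll}
X & \mbox{is a projective surface over $k$,}\\
C\subset X & \mbox{is a curve which is an ample Cartier divisor,}\\
 & \mbox{for instance a hyperplane section,}\\
P\in C & \mbox{is a $k$-point, smooth on $X$ and on $C$,}\\
z_1,z_2 & \mbox{are formal parameters at $P$, with $C$ given by $z_2=0$,}\\
\cF & \mbox{is a torsion free coherent sheaf of rank $r$ on $X$,}\\
e_P & \mbox{is a trivialization $\hat\cF_P\cong k[[z_1,z_2]]^r$.}
\end{array}
$$
In the field $K=k((z_1))((z_2))$ we put
$$
K_{02}=k[[z_1]]((z_2)),\qquad K_{12}=k((z_1))[[z_2]],\qquad K(n)=z_2^nK_{12}.
$$
Let $V,V_{02},V_{12},V(n)$ be the direct sums of $r$ copies of
$K,K_{02},K_{12},K(n)$. For a subspace $N\subset V$ write
$$
N(n)=N\cap V(n),\qquad \gr^nN=N(n)/N(n+1),
$$
and likewise for subspaces of $K$. The coefficient of $z_2^n$ identifies
$\gr^nV$ with $k((z_1))^r$ and $\gr^nV_{02}$ with $k[[z_1]]^r$.

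By expansion at $P$ we regard $k(X)$ as a subfield of $K$, and the space
$\cF_\eta$ of rational sections as a subspace of $V$. A local equation of $C$
at $P$ is $z_2$ times a unit of $k[[z_1,z_2]]$, and $\cO_{C,P}$ embeds in
$k[[z_1]]$. So the order of a rational section in $z_2$ is its order along $C$.

Denote by $\cF^+(U)$ the space of rational sections which are regular on $U$
outside a finite set of closed points. The sheaf $\cF^+$ is the
{\em Cohen--Macaulay hull} of $\cF$. For a vector bundle on a Cohen--Macaulay
surface the next lemma only says that $\cF^+=\cF$.

\begin{lemma}
The sheaf $\cF^+$ is coherent and Cohen--Macaulay, and $\cF^+/\cF$ has finite
length. At a closed point $x$ we have $\cF^+_x=\cF_x$ if and only if $\cF_x$ is
Cohen--Macaulay.
\end{lemma}
{\sc Proof}. The sheaf $\cF^+/\cF$ is the union of the subsheaves of finite
length in $\cF_\eta/\cF$, so $\cF^+$ is quasi-coherent. Let $U$ be a nonempty
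affine open set. By Noether normalization $\cO_X(U)$ is finite over a
polynomial ring $k[a,b]$. Then $\cF(U)$ lies in the $k[a,b]$-span $L$ of a
suitable $k(a,b)$-basis of $\cF_\eta$. If $s\in\cF^+(U)$, then $p(a)s$ and
$q(b)s$ lie in $\cF(U)\subset L$ for some nonzero polynomials $p,q$. As $p(a)$
and $q(b)$ have no common factor, $s\in L$. Thus $\cF^+$ is coherent, and
$\cF^+/\cF$ has finite length.

Next, $\cF^+_x=\cF_x$ means the vanishing of
${\rm Hom}(k(x),\cF_\eta/\cF_x)={\rm Ext}^1(k(x),\cF_x)$, that is, that $\cF_x$
has depth 2. Finally, $\cF^+$ and $\cF$ agree off a finite set, so
$\cF^{++}=\cF^+$ and $\cF^+$ is Cohen--Macaulay. \done

In particular $\cF^+_P=\cF_P$, so $e_P$ trivializes $\cF^+$ as well. Let
$\cF(*C)=\bigcup_n\cF(nC)$. This is the direct image of $\cF$ from the affine
surface $X-C$.

\head{Definition 2} We put
$$
W(\cF)=\bigcap_{x\in C-P}\ \bigcap_{n\in\Z}\bigl(\cF(*C)_x+V(n)\bigr).
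$$
In other words, we intersect the $z_2$-adic closures in $V$ of the stalks
$\cF(*C)_x$, $x\in C-P$.
\medskip

For $x\in C$ a power of the local equation of $C$ kills $\cF_x^+/\cF_x$.
Therefore $W(\cF)=W(\cF^+)$. {\em For the rest of this section we assume that
$\cF=\cF^+$}, and we write
$$
W=W(\cF),\qquad \cQ_n=\cF(*C)/\cF(-nC),\qquad \cE_n=\cF(-nC)|_C .
$$
For $x\in C$ we have
\begin{equation}\label{sat}
\cF(*C)_x\cap V(n)=\cF(-nC)_x .
\end{equation}
Indeed, let $s$ belong to the left side and let $t$ be an equation of $C$ near
$x$. On a neighbourhood of $x$ the section $t^{-n}s$ is regular off $C$ and at
the generic point of $C$, hence off a finite set, hence everywhere. The
opposite inclusion is clear.

By (\ref{sat}), $\cQ_n$ is the subsheaf of the constant sheaf $V/V(n)$ on $C$
with stalks $(\cF(*C)_x+V(n))/V(n)$. Likewise $\cE_n\subset\cQ_{n+1}$ is a
subsheaf of the constant sheaf $\gr^nV=k((z_1))^r$, so it is torsion free on
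$C$. This embedding is the expansion of section 1, for the parameter $z_1|_C$
and the trivialization $e_P(n)$ given by the coefficient of $z_2^n$.

\begin{lemma}
For all $n$ we have $W/W(n)=\Gamma(C-P,\cQ_n)$ and
$\gr^nW=\Gamma(C-P,\cE_n)$.
\end{lemma}
{\sc Proof}. By definition, $v\in W$ if and only if, for every $n$, the class
of $v$ in $V/V(n)$ is a section of $\cQ_n$ over $C-P$. Since
$H^1(C-P,\cE_n)=0$, the sequence
$$
0\ra\Gamma(C-P,\cE_n)\ra\Gamma(C-P,\cQ_{n+1})\ra\Gamma(C-P,\cQ_n)\ra0
$$
is exact. So a section of $\cQ_n$ lifts successively to
$\cQ_{n+1},\cQ_{n+2},\dots$, and the lifts are the truncations of one series
$v\in W$. This proves the first equality, and the sequence then gives the
second. \done

Put $M=\Gamma(X-C,\cF)$. This space lies in every stalk of $\cF(*C)$, and
$\cF(*C)_P\subset V_{02}$. Thus $M\subset W\cap V_{02}$.

\begin{prop}
The complex
\begin{equation}\label{cousin}
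M\ra W/W(0)\ra V/(V_{02}+V_{12}),
\end{equation}
with maps induced by the inclusions, has cohomology $H^\cdot(X,\cF)$.
\end{prop}
{\sc Proof}. Write $\cQ=\cQ_0$, and regard
$$
T=V/(V_{02}+V_{12})=\bigoplus_{n\ge1}z_2^{-n}\bigl(k((z_1))^r/k[[z_1]]^r\bigr)
$$
as a skyscraper sheaf at $P$. Both $\cQ$ and $\cQ^\circ$ are subsheaves of the
constant sheaf $V/V_{12}$ on $C$. As $\cF(*C)_P\subset V_{02}$, reduction
modulo $V_{02}$ gives a complex
\begin{equation}\label{polar}
0\ra\cQ\ra\cQ^\circ\ra T\ra0 .
\end{equation}

Filter it by the order of the pole in $z_2$. By (\ref{sat}), the subcomplex of
elements with a pole of order at most $n$ is
$$
\cR_n\ra\cR_n^\circ\ra T_n,
$$
where $\cR_n=\cF(nC)/\cF$ and $T_n$ is the sum of the first $n$ summands of
$T$. It is zero for $n=0$, and the union over all $n$ is (\ref{polar}).
We have $\cR_n/\cR_{n-1}=\cE_{-n}$. By induction on $n$, $H^1(U-P,\cR_n)=0$
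for every affine open $U\subset C$, since $U-P$ is affine. Consequently
$\cR_n^\circ/\cR_{n-1}^\circ=\cE_{-n}^\circ$. So the successive quotients of
the filtration are the sequences of Lemma 1 for $\cE_{-1},\cE_{-2},\dots$. By
induction and passage to the union, (\ref{polar}) is exact and $\cQ^\circ$ is
acyclic.

Since $\cQ=\cF(*C)/\cF$, we obtain a resolution of $\cF$ by acyclic sheaves:
$$
0\ra\cF\ra\cF(*C)\ra\cQ^\circ\ra T\ra0 .
$$
By Lemma 3 its complex of global sections is (\ref{cousin}). \done

\begin{prop}
We have $W\cap V_{02}=M$.
\end{prop}
{\sc Proof}. Put $N=W\cap V_{02}$.

\head{Step 1} We show that $\dim_kN/M<\infty$. Each element of $N$ gives a
cocycle in the middle term of (\ref{cousin}). Those which give coboundaries
form the subspace $N\cap(M+W(0))=M+N(0)$. So $N/(M+N(0))$ embeds in the
finite-dimensional space $H^1(X,\cF)$.

It remains to bound $N(0)$. By Lemmas 3 and 1,
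$$
\gr^nN\subset\Gamma(C-P,\cE_n)\cap k[[z_1]]^r=H^0(C,\cE_n).
$$
A nonzero section of $\cE_n$ embeds $\cO_X(nC)|_C$ in the torsion free sheaf
$\cE_0$. This is impossible for large $n$, because $C.C>0$ and so
$h^0(\cO_X(nC)|_C)\to\infty$. As $\bigcap_nV(n)=0$, we get
$\dim N(0)\le\sum_{n\ge0}h^0(C,\cE_n)<\infty$.

\head{Step 2} Multiplication by an element of $A=\Gamma(X-C,\cO_X)$ preserves
the stalks of $\cF(*C)$, hence their closures. Also $A\subset K_{02}$. So $N$
is an $A$-module. By step 1 the annihilator $I$ of $N/M$ has finite
codimension in $A$, and its zero set in $X-C$ is finite. Let $v\in N$. For a
point $x\in X-C$ outside this set, choose $f\in I$ with $f(x)\ne0$. Then
$fv\in M$, so $v=(fv)/f$ is a rational section regular at $x$. Therefore
$v\in\Gamma(X-C,\cF^+)=M$. \done

\section{Krichever map in dimension 2}

We return to arbitrary data $m\in{\cal M}_2$. A complex of two terms is
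{\em Fredholm} if its kernel and cokernel have finite dimension. Its
{\em index} is the first dimension minus the second.

\begin{theorem}[Parshin]
Define the canonical map
$$
\Phi_2:{\cal M}_2\ra\{\mbox{pairs of subspaces }B\subset K,\ W\subset V\}
$$
by $B=W(\cO_X)$ and $W=W(\cF)$. It has the following properties.
\begin{itemize}
\item[i)] For all $n\in\Z$ the complexes
$$
\gr^nB\oplus\gr^nK_{02}\ra\gr^nK,\qquad \gr^nW\oplus\gr^nV_{02}\ra\gr^nV
$$
are Fredholm. Their indices are $\chi(C,\cO_C)-n\,C.C$ and
$\chi(C,\cF|_C)-nr\,C.C$.

\item[ii)] The complexes
\begin{gather*}
(B\cap K_{02})\oplus(B\cap K_{12})\oplus(K_{02}\cap K_{12})
\to B\oplus K_{02}\oplus K_{12}\to K,\\
(W\cap V_{02})\oplus(W\cap V_{12})\oplus(V_{02}\cap V_{12})
\to W\oplus V_{02}\oplus V_{12}\to V,
\end{gather*}
with differentials $(a,b,c)\mapsto(a-b,c-a,b-c)$ and summation, have
cohomology $H^\cdot(X,\cO_X^+)$ and $H^\cdot(X,\cF^+)$. They compute
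$H^\cdot(X,\cO_X)$, respectively $H^\cdot(X,\cF)$, if and only if $X$,
respectively $\cF$, is Cohen--Macaulay.

\item[iii)] $B\cdot B\subset B$ and $B\cdot W\subset W$.

\item[iv)] For all $n\in\Z$ we have $\gr^nB=\Gamma(C-P,\cO_X(-nC)|_C)$ and
$$
(\gr^0B,\ \gr^nW)=\Phi_1\bigl(C,P,z_1|_C,\cF^+(-nC)|_C,e_P(n)\bigr).
$$
Here $\cF^+$ may be replaced by $\cF$ whenever the right side then makes
sense, that is, whenever $\cF|_C$ is torsion free.

\item[v)] Suppose that in $m$ and $m'$ the surfaces are Cohen--Macaulay and the
sheaves are locally free, or merely Cohen--Macaulay. If
$\Phi_2(m)=\Phi_2(m')$, then $m\cong m'$.
\end{itemize}
\end{theorem}
{\sc Proof}. Since $W=W(\cF^+)$, we may apply section 2 to $\cF^+$. Assertions
about $B$ are obtained by taking $\cF=\cO_X$.

\medskip\noindent
i) By Lemmas 3 and 1 the second complex computes the cohomology of
$\cF^+(-nC)|_C$. By Riemann--Roch its index is $\chi(\cF^+|_C)-nr\,C.C$.
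The number $\chi(\cF|_C)=\chi(\cF)-\chi(\cF(-C))$ does not change when $\cF$ is
replaced by $\cF^+$, because both terms grow by $h^0(\cF^+/\cF)$.

\medskip\noindent
ii) Map the second complex onto the complex (\ref{cousin}) for $\cF^+$ by
$$
(a,b,c)\mapsto a,\qquad (w,v,v')\mapsto w\bmod W(0),\qquad
v\mapsto v\bmod(V_{02}+V_{12}).
$$
The first map is well defined and surjective by Proposition 2. The kernel is
the complex
$$
W(0)\oplus(V_{02}\cap V_{12})\ra W(0)\oplus V_{02}\oplus V_{12}
\ra V_{02}+V_{12}.
$$
Its first differential $(b,c)\mapsto(-b,c,b-c)$ is injective, and the second is
surjective. If $w+v+v'=0$ in the middle term, then $v\in V_{02}\cap V_{12}$,
and $(w,v,v')$ is the image of $(-w,v)$. So the kernel is exact, and by
Proposition 1 the cohomology is $H^\cdot(X,\cF^+)$. The last assertion follows
from Lemma 2 and the equality $\chi(\cF^+)=\chi(\cF)+h^0(\cF^+/\cF)$.

\medskip\noindent
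iii) We have $\cO_X(*C)_x\cdot\cF(*C)_x\subset\cF(*C)_x$. Multiplication is
continuous, so the same inclusion holds for the closures.

\medskip\noindent
iv) Suppose that $\cF|_C$ is torsion free, and let $x\in C$ be a closed point.
An equation of $C$, followed by a function vanishing at $x$ but not on $C$, is
a regular sequence on $\cF_x$. So $\cF^+=\cF$ along $C$ by Lemma 2. This
applies in particular to $\cO_X$. All the assertions now follow from Lemma 3.

\medskip\noindent
v) By Proposition 2 and (\ref{sat}), the pair $(B,W)$ determines the subspaces
\begin{align*}
A_n&:=\Gamma(X,\cO_X(nC))=B\cap K_{02}\cap K(-n),\\
M_n&:=\Gamma(X,\cF(nC))=W\cap V_{02}\cap V(-n).
\end{align*}
For $d\ge1$ and $0\ne f\in A_d$, let $X_f$ be the open set where $f$ generates
$\cO_X(dC)$. Since $C$ is ample, these sets are affine and cover $X$, and
$X_f\cap X_g=X_{fg}$. A section over $X_f$ extends to $X$ after multiplication
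by a power of $f$ \cite[II.5.14]{H}. Hence
$$
\Gamma(X_f,\cO_X)=\bigcup_{n\ge0}f^{-n}A_{nd}\subset K,\qquad
\Gamma(X_f,\cF)=\bigcup_{n\ge0}f^{-n}M_{nd}\subset V,
$$
and the restriction maps are the inclusions. Thus $(X,\cF)$ and $(X',\cF')$ are
glued from the same rings and modules in the same way. This gives an
isomorphism between them which commutes with the embeddings of rational
functions in $K$ and of rational sections in $V$.

The isomorphism respects the remaining data. The curve $C$ is the complement of
$X_f$ for $f=1\in A_1$. The valuation ring $k[[z_1]]+z_2K_{12}$ of $K$
dominates $\cO_{X,P}$, and since $X$ is separated it dominates the local ring
of no other point. So $P$ goes to $P'$. Finally, the parameters and the
trivialization are the isomorphisms $\hat\cO_{X,P}\cong k[[z_1,z_2]]$ and
$\hat\cF_P\cong k[[z_1,z_2]]^r$. They are obtained by completing the inclusions
$\cO_{X,P}\subset k[[z_1,z_2]]$ and $\cF_P\subset k[[z_1,z_2]]^r$, which are
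the same for $m$ and $m'$. \done

\head{Remark 1} The map $\Phi_2$ is the one constructed in \cite{P}. The space
$B_C(\cF)$ used there consists of the elements of the completion of $\cF_\eta$
along $C$ which lie in $\hat\cF_x[1/t]$ for every closed $x\in C-P$, where $t$
is an equation of $C$ at $x$. By (\ref{sat}) for $\cF^+$, the closure of
$\cF(*C)_x$ lies in $\hat\cF_x[1/t]$. Conversely, modulo terms of order $n$
along $C$, an element of $B_C(\cF)$ is the class of a rational section. This
class lies in the image of $\hat\cF_x[1/t]$, and so, by faithful flatness of
completion, in the image of $\cF_x[1/t]$. Hence $B_C(\cF)=W(\cF)$.

\head{Example} Let $X={\bf P}^2$, $C=\{x_0=0\}$, $P=(0:0:1)$, $z_1=x_1/x_2$ and
$z_2=x_0/x_2$, as in \cite[section 3]{P}. The chart $x_1\ne0$ meets $C$ in
$C-P$ and has coordinates $z_1^{-1}$, $z_2/z_1$. Therefore
$$
B=k[z_1^{-1}]((z_2/z_1)),\quad \gr^nB=z_1^{-n}k[z_1^{-1}],\quad
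B\cap K_{02}=k[z_1/z_2,1/z_2].
$$

\head{Remark 2} The example accounts for the differences between Theorem 1 and
the text of \cite[Theorem 4]{P}.

In i) and iv) that text has $+n\,C.C$ and $\cF(nC)$, and it takes $\gr^nB$ as
the first component of $\Phi_1$. In the example the index for $\cF=\cO_X^r$ is
$r(1-n)$, which fixes the sign and the factor $r$. Also, $\gr^nB$ is the ring
$\Gamma(C-P,\cO_C)$ only for $n=0$.

In ii) that text has $\cO_X$ and $\cF$ in place of their hulls. If $\cF$ is the
ideal of a point of ${\bf P}^2-C$, then $W=B$, while
$H^0(X,\cF)\ne H^0(X,\cO_X)$; compare \cite[Remark 6]{P}. Our ii) gives the
printed assertion in every case where it is true, and identifies the cohomology
in all other cases. The same ideal shows that the hypothesis of v) must be
imposed on both $m$ and $m'$.

\end{document}
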